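# Eta invariants of flat manifolds with arbitrary holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilkey, Miatello and Podestá proved that, with one exception, the reduced eta invariants of flat spin manifolds with holonomy of odd prime order are integers. We treat all closed flat spin manifolds of dimension at least 2. For any flat unitary twisting, only the primes 2 and 3 occur in the denominator. Without twisting, the denominator divides 24, and 24 is optimal. We extend their bordism theorem to all holonomy groups of odd order with cyclic Sylow subgroups, and show that it fails for $(\mathbb Z/3)^2$. We also prove that the signature eta invariant of an oriented flat manifold lies in $\frac13\mathbb Z$, and we give non-integral examples in every dimension $4k-1$, as Long and Reid expected.

## 1. Introduction

Throughout, $M$ is a closed connected oriented flat manifold of dimension $n\ge2$. Its holonomy group is $G$, and $G_p$ is a Sylow $p$-subgroup of $G$. If $M$ has a spin structure and $\rho$ is a finite-dimensional unitary representation of $\pi_1M$, let $D_\rho$ be the twisted Dirac operator and put
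$$\bar\eta_\rho=\tfrac12\big(\eta(D_\rho)+\dim\ker D_\rho\big).$$
We write $\bar\eta$ when $\rho=1$. For $n\equiv3\pmod 4$, we write $\eta_{\rm sig}$ for the eta invariant of the odd signature operator [APS].

### Previous results

Gilkey, Miatello and Podestá [GMP, Theorems 1.1 and 1.2] proved the following for $G=\mathbb Z/p$, with $p$ an odd prime.

* For every character $\rho$ of $G$, the number $\bar\eta_\rho$ is an integer, unless $M$ is the *tricosm* ($p=n=3$).
* The classifying map $M\to BG$ represents zero in reduced spin bordism.

Dirac eta invariants have also been computed in dimension 3 [Pf] and for a family with cyclic holonomy of odd order [SS]. Miatello and Podestá gave trigonometric formulas for both operators, valid for arbitrary $G$, and evaluated them on several families [MP1, MP2].

Integrality of $\eta_{\rm sig}$ is known for particular classes. These include certain 7-manifolds with cyclic holonomy [Sz2] and all manifolds with holonomy $\mathbb Z/2^r$ [Po]. Long and Reid [LR] showed that $\eta_{\rm sig}$ is an integer for the cusp section of an orientable one-cusped hyperbolic $4k$-manifold. They found non-integral values in dimension 3. In higher dimensions they had no examples, but thought it likely that some exist. See also [Sz1, Problem 13].

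To my knowledge, no bound on the denominators independent of $n$ and $G$ was known for either operator.

### New results

We use the following condition on $M$:

> $(*)$ Either $G_3$ is trivial, or $G_3$ is cyclic and $n\neq3$.

**Theorem A.** Give $M$ any spin structure, and let $\rho$ be any finite-dimensional unitary representation of $\pi_1M$.

1. The number $\bar\eta_\rho$ is rational, with denominator of the form $2^\alpha3^\beta$.
2. If $|G|$ is odd then $\alpha=0$. If $G_2$ is abelian then $\alpha\le3$.
3. If $(*)$ holds then $\beta=0$. If $G_3$ is abelian then $\beta\le1$.
4. For every $G$ we have $24\,\bar\eta\in\mathbb Z$. More generally, if $\rho$ has finite image and its character takes values in $\mathbb Q(e^{2\pi i/\ell})$, then $\operatorname{lcm}(24,\ell)\,\bar\eta_\rho\in\mathbb Z$.

In particular, if $|G|$ is odd and $G_3$ is cyclic or trivial, then every $\bar\eta_\rho$ is an integer unless $M$ is the tricosm. This covers all holonomy groups of order prime to 6.

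**Theorem B.** Let $M$ be spin, let $Q$ be a group of odd order, and let $f:M\to BQ$ be any map. If 3 divides $|Q|$, assume $(*)$.

1. The class $f_*[M]$ vanishes in complex K-homology $KU_n(BQ)$.
2. If all Sylow subgroups of $Q$ are cyclic, then $[M,f]-[M,\mathrm{const}]=0$ in $\widetilde\Omega^{\rm Spin}_n(BQ)$.

Take $Q=G$, and recall that [GMP] covers the tricosm. It follows that the bordism theorem of [GMP] holds for every holonomy group of odd order with cyclic Sylow subgroups.

**Theorem C.** Let $n\equiv3\pmod4$, with $M$ not necessarily spin. Then $3\,\eta_{\rm sig}\in\mathbb Z$. If $(*)$ holds, then $\eta_{\rm sig}\in\mathbb Z$. In particular, $\eta_{\rm sig}$ is an integer whenever $G$ is cyclic and $n\ge7$.

**Theorem D (sharpness).**

1. For every $k\ge1$ there is a flat spin manifold $M_k$ of dimension $4k-1$ with holonomy $(\mathbb Z/3)^k$ and $|\eta_{\rm sig}|=|\eta(D)|=2^k/3$.
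2. For every $m\ge2$ there is a flat spin manifold of dimension $2m+1$ with holonomy $G=(\mathbb Z/3)^m$ whose class in $\widetilde\Omega^{\rm Spin}_{2m+1}(BG)$ is nonzero.
3. There is a flat spin 7-manifold with $\bar\eta=\pm3/8$.

Hence the constants 24 in Theorem A and 3 in Theorem C are optimal.

**Corollary E.** For every $k\geq 1$, the manifold $M_k$ is not homeomorphic to the cusp section of any orientable, complete, finite-volume hyperbolic $4k$-manifold with one cusp.

The proofs start from the Fourier decomposition used in [MP1]. We regroup it by primitive dual lattice vectors, which expresses $e^{-2\pi i\eta}$ as a product of determinants. This is an elementary counterpart of the holonomy theorem of Witten and Bismut–Freed [BF]. We then bound the orders of the determinants, using the freeness of the action and the rationality of the holonomy representation.

## 2. A determinant formula

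In Sections 2 and 3, $n=2m+1\ge3$ and $\rho$ has finite image. We write $R(H)$ for the complex representation ring of a finite group $H$.

Write $M=\Gamma\backslash V$, with $V$ Euclidean. A spin structure is a homomorphism $\varepsilon:\Gamma\to\mathrm{Spin}(V)$ lifting the linear part. Choose a lattice of translations $\Lambda$, normal in $\Gamma$, on which $\rho$ and (in the spin case) $\varepsilon$ are trivial. Then
$$M=T/F,\qquad T=V/\Lambda,\qquad F=\Gamma/\Lambda .$$
The finite group $F$ acts freely on $T$ by maps $gx=B_gx+b_g$. On $V$ and on the dual lattice $\Lambda^*\subset V$, we let $g$ act by $B_g$.

We treat two operators together. Each acts on $F$-equivariant functions from $T$ to an $F$-module $E$. On the Fourier mode $e^{2\pi i\langle v,x\rangle}$ it acts by $2\pi A(v)$.

* **Dirac case.** Here $E=S\otimes\rho$ and $A(v)=i\,c(v)$, where $S$ is the spinor module and $c$ is Clifford multiplication.
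* **Signature case** ($m$ odd). Here $E=\bigwedge^mV_{\mathbb C}\otimes\rho$ and $A(v)=i*(v\wedge\cdot)$. This is the operator $*d$ on $m$-forms. For $\rho=1$ its eta invariant is $\pm\eta_{\rm sig}$ [APS, I, §4].

In both cases the nonzero eigenvalues of $A(v)$ are $\pm|v|$. Let $E_v$ be the $+|v|$-eigenspace. Then $E_{-v}$ is the $-|v|$-eigenspace.

For $v\in\Lambda^*$, let $F_v$ be its stabilizer. The formula $\chi_v(g)=e^{2\pi i\langle v,b_g\rangle}$ defines a character of $F_v$. For primitive $u\in\Lambda^*$, put
$$W=u^\perp,\qquad K_u=\ker\chi_u,\qquad N_u=[F_u:K_u],\qquad \xi_u=E_u-E_{-u}\in R(F_u).$$
Choose $\phi_u\in F_u$ with $\chi_u(\phi_u)=e^{2\pi i/N_u}$. The $F_u$-module $W$ is defined over $\mathbb Q$, because $W\cap\Lambda$ is a lattice in it.

Suppose $g\in F_u$ has rotation angles $\theta_1,\dots,\theta_m$ on $W$. The standard character formulas give, in the two cases respectively,
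$$\xi_u(g)=\pm\operatorname{tr}\rho(g)\prod_j2i\sin\frac{\theta_j}{2},\qquad
\xi_u(g)=\pm\operatorname{tr}\rho(g)\prod_j2i\sin\theta_j. \tag{1}$$
The half-angles are determined by $\varepsilon(g)$. In both cases,
$$\xi_u(g)=0\quad\text{whenever }\dim V^g\ge2. \tag{2}$$

**Lemma 1.** If $1\ne g\in F$, there is $v\in(\Lambda^*)^g$ with $\chi_v(g)\ne1$. Consequently, every element of $K_u$ fixes a nonzero vector of $W$, and $\xi_u$ vanishes on $K_u$.

*Proof.* The annihilator of the closed subgroup $(1-B_g)T$ is $(\Lambda^*)^g$. Since $g$ has no fixed point, $b_g\notin(1-B_g)T$. This gives $v$.

If $g\in K_u$, then $\chi_{ku}(g)=1$ for all integers $k$. As $u$ is primitive, $v\notin\mathbb Ru$, so $\dim V^g\ge2$. This inequality also holds for $g=1$. ∎

Let $\mathcal U=-\mathcal U$ be a finite $F$-invariant set of primitive vectors that contains every primitive $u$ with $\mathbb Ru=V^g$ for some $g\in F$. By (2), $\xi_u=0$ for $u\notin\mathcal U$.

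Let $a_u(k)$ be the multiplicity of $\chi_u^k$ in $E_u$. Define the roots of unity
$$d_u=\det\big(\phi_u\mid E_u^{K_u}\big)=\exp\Big(2\pi i\sum_{k=1}^{N_u-1}\frac{k\,a_u(k)}{N_u}\Big),\qquad
\delta_u=\det\big(\phi_u\mid \xi_u^{K_u}\big)=d_u\,d_{-u}.$$
Here determinants are extended multiplicatively to virtual representations. The last equality holds because we may take $\phi_{-u}=\phi_u^{-1}$.

**Proposition 2.** For either operator,
$$\eta=\sum_{u\in\mathcal U/F}\ \sum_{k=1}^{N_u-1}a_u(k)\Big(1-\frac{2k}{N_u}\Big). \tag{3}$$
In particular $\eta$ is rational, and
$$e^{-2\pi i\eta}=\prod_{u\in\mathcal U/F}d_u^2=\prod_{u\in\mathcal U/F}\delta_u. \tag{4}$$

*Proof.* Every nonzero dual vector is uniquely $ku$, with $u$ primitive and $k\ge1$. The equivariant functions with Fourier support in the orbit of $ku$ form a copy of the $\chi_u^k$-isotypic part of $E$. On this space, the eigenvalue $2\pi k|u|$ has multiplicity $a_u(k)$, and its negative has multiplicity $a_{-u}(-k)$.

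These multiplicities agree if $u\notin\mathcal U$. Since $u\mapsto-u$ permutes $\mathcal U/F$, for $\operatorname{Re}s$ large we get
$$\begin{aligned}\eta(s)&=\sum_{u\in\mathcal U/F}(2\pi|u|)^{-s}\sum_{k\ge1}\frac{a_u(k)-a_u(-k)}{k^s}\\
&=\sum_{u\in\mathcal U/F}(2\pi|u|N_u)^{-s}\sum_{k=1}^{N_u-1}a_u(k)\Big(\zeta\big(s,\tfrac k{N_u}\big)-\zeta\big(s,1-\tfrac k{N_u}\big)\Big).\end{aligned}$$
The Hurwitz zeta function satisfies $\zeta(0,x)=\frac12-x$, which gives (3). Exponentiating gives (4). ∎

In the Dirac case the kernel consists of constant functions, so $\dim\ker D_\rho=\dim E^F$.

## 3. One prime at a time

**Lemma 3.** Let $K$ be a normal subgroup of a finite group $H$, and let $\phi\in H$. Let $I\subset R(H)$ be the ideal of virtual characters vanishing on $K$. Then $\det(\phi\mid x^K)=1$ for all $x\in I^2$.

*Proof.* By restriction we may assume $H=K\langle\phi\rangle$. Let $\chi$ be a faithful character of $H/K$. For irreducible characters $\tau,\tau'$ of $H$, Frobenius reciprocity gives
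$$\langle\tau|_K,\tau'|_K\rangle=\sum_{j \bmod [H:K]}\langle\tau\chi^j,\tau'\rangle .$$
Thus their restrictions are equal if they differ by a power of $\chi$, and orthogonal otherwise. It follows that $I=(1-\chi)R(H)$, and so $I^2=(1-\chi)I$. For $y\in I$ we have $\dim y^K=0$, and therefore
$$\det\big(\phi\mid((1-\chi)y)^K\big)=\chi(\phi)^{-\dim y^K}=1.\qquad∎$$

For a complex representation $U$, put $\lambda_t(U)=\sum_jt^j\bigwedge^jU$. The character of $\lambda_{-1}(U)$ is $g\mapsto\det(1-g\mid U)$. We recall two standard factorizations for a subgroup $P\subset F_u$.

**(F1)** Suppose $W=W_0\oplus U$ is a $P$-invariant orthogonal splitting, with $U$ a unitary representation. The graded Clifford module $S=S_u\oplus S_{-u}$ is the graded tensor product of a spinor module $S_0$ for $W_0$ with $\bigwedge^*U$. Dividing out the natural action of $P$ on $\bigwedge^*U$ defines an action on $S_0$. Thus
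$$S_u-S_{-u}=\xi_0\,\lambda_{-1}(U),\qquad \xi_0=S_0^+-S_0^-\in R(P).$$
By Schur's lemma, an element acting trivially on $W_0$ acts on $S_0$ by a scalar.

**(F2)** If $W=U$ is itself a unitary representation, then $\xi_u|_P$ is a multiple of $\lambda_{-1}(U)$ for both operators. In the Dirac case this is (F1). In the signature case, (1) gives $\xi_u=\pm\rho\,(\det U)^{-1}\lambda_1(U)\lambda_{-1}(U)$.

Recall that a group is *$p$-elementary* if it is the direct product of a $p$-group and a cyclic group of order prime to $p$.

**Proposition 4.** Suppose $F$ is $p$-elementary. The $p$-primary part of $\delta_u$ is trivial in each of the following cases:

* (a) $G_p$ is trivial;
* (b) $p\ge5$;
* (c) $p=3$, $G_3$ is cyclic and $n\ge5$.

Moreover:

* (d) in the Dirac case, if $G_p$ is abelian, that part has order dividing $q$, where $q=4$ for $p=2$ and $q=3$ for $p=3$.

*Proof.* Let $P$ be the Sylow $p$-subgroup of $F_u$, and let $\phi\in P$ be the $p$-part of $\phi_u$. Write $K_u=C\times K$, with $K=K_u\cap P$ and $|C|$ prime to $p$. The $p$-primary part of $\delta_u$ is $\det(\phi\mid\xi_u^{K_u})$.

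*Reduction to $P$.* Let $1\ne c\in C$. By Lemma 1, choose $v\in(\Lambda^*)^c$ with $\chi_v(c)\ne1$. Since $P$ commutes with $c$, the vector $w=\sum_{g\in P}gv$ is fixed by $c$ and by $P$, and
$$\chi_w(c)=\chi_v(c)^{|P|}\ne1.$$
Hence $w\notin\mathbb Ru$. By (2), $\xi_u(cg)=0$ for all $g\in P$.

Averaging over $C$ now gives $|C|\,\xi_u^C=\xi$ in $R(P)$, where $\xi=\xi_u|_P$. So the $p$-primary part of $\delta_u$ has the same order as
$$\delta=\det(\phi\mid\xi^K).$$
Let $I\subset R(P)$ be the ideal of virtual characters vanishing on $K$. If $W^P\ne0$, then $\xi=0$ by (2). This proves (a), and from now on we assume $W^P=0$.

*(b)* Let $\Delta$ be the subgroup of order $p-1$ in $\operatorname{Gal}(\mathbb Q(e^{2\pi i/|P|})/\mathbb Q)$. It contains complex conjugation and acts freely on the primitive $p$-th roots of unity.

In each nontrivial irreducible representation of $P$, some element acts as a scalar of order $p$, because the image has nontrivial centre. So $\Delta$ acts freely on the nontrivial irreducible characters. Since $W$ is rational and $W^P=0$, we can write
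$$W_{\mathbb C}=\bigoplus_{\sigma\in\Delta}U_0^\sigma .$$
Let $\Delta'$ be a set of representatives for $\Delta$ modulo complex conjugation. Then $W$ is the real representation underlying $\bigoplus_{\sigma\in\Delta'}U_0^\sigma$. By (F2), $\xi$ is a multiple of
$$\prod_{\sigma\in\Delta'}\lambda_{-1}(U_0^\sigma).$$
By Lemma 1, each element of $K$ has eigenvalue 1 on some $U_0^\sigma$, and hence on all of them. Thus each of these $(p-1)/2\ge2$ factors lies in $I$. Lemma 3 gives $\delta=1$.

*(c)* Now $W$ underlies a sum $U=\tau_1\oplus\dots\oplus\tau_m$ of nontrivial characters of a cyclic quotient of $P$, with $m\ge2$. By (F2) and Lemma 3, it suffices to show that $\prod_j(1-\tau_j)\in I^2$.

By rationality, if $\tau_j$ has order $3^b$, then at least $3^{b-1}$ of the summands, counting $\tau_j$, are Galois conjugate to it. Apply Lemma 1 to an element generating the image of $K$. It shows that some summand, say $\tau_1$, is trivial on $K$. If a second summand is trivial on $K$, we are done.

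Otherwise $\tau_1$ has order 3, and $\tau_2$ has order $3^b\ge9$, with $\tau_2^{3^{b-1}}=\tau_1^{\pm1}$. The product is then a multiple of
$$(1-\tau_1)(1-\tau_2)^{3^{b-1}}=(1-\tau_1)(1-\tau_1^{\pm1})+3(1-\tau_1)z$$
for some $z\in R(P)$. This lies in $I^2$, because $3(1-\tau_1)=(1-\tau_1)^2(2+\tau_1)$.

*(d)* Write $W=W_0\oplus U$, where the characters in $W_0\otimes\mathbb C$ have order dividing $q$, and $U$ is a sum of characters of order greater than $q$. Choose one character $\tau$ from each Galois class occurring in $U$, and put $y=\prod_\tau(1-\tau)$.

Each such class has at least four elements, so it contributes at least two summands to $U$. Hence $\lambda_{-1}(U)$ is a multiple of $y^2$, and it has the same zeros as $y$. By (F1), $\xi$ is a multiple of $\xi_0y^2$. By Lemma 1 with $\rho=1$, the character $\xi_0y$ vanishes on $K$.

The element $\psi=\phi^q$ acts trivially on $W_0$, and hence by a scalar on $S_0$. Pull everything back to the external semidirect product $H=K\rtimes\langle\psi\rangle$. Define $y'\in R(H)$ by replacing each $\tau$ in $y$ with the character that agrees with $\tau$ on $K$ and is trivial on $\psi$.

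Then $\xi_0y'$ vanishes on all of $H$, so
$$\xi_0y^2=\xi_0(y-y')^2 .$$
Since $y-y'$ vanishes on $K$, Lemma 3 gives $\delta^q=\det(\psi\mid\xi^K)=1$. ∎

**Corollary 5.** Let $F$ be arbitrary. Then $\eta\in\mathbb Z_{(p)}$ in cases (a)–(c), and $q\eta\in\mathbb Z_{(p)}$ in case (d). In the Dirac case with $|G|$ odd, we also have $\bar\eta_\rho\in\mathbb Z_{(2)}$.

*Proof.* By Brauer's theorem [Se, §10, Theorem 18], some multiple of $\rho$ by an integer prime to $p$ is an integral combination of representations induced from $p$-elementary subgroups $F'$. The operator on $T/F$ twisted by $\operatorname{Ind}\rho'$ is isomorphic to the operator on $T/F'$ twisted by $\rho'$. The hypotheses on $G$ pass to subgroups.

So we may assume that $F$ is $p$-elementary. The first assertions then follow from (4) and Proposition 4.

For the last assertion, take $F$ to be 2-elementary and $|G|$ odd. Then $G$ is cyclic, so by Lemma 1 it fixes a primitive vector $u$. We may take $\mathcal U=\{u,-u\}$. Since $\dim E^F=a_u(0)+a_{-u}(0)$, formula (3) gives
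$$\bar\eta_\rho=\tfrac12\big(\dim E_u^{K_u}+\dim E_{-u}^{K_u}\big)-\sum_{w=\pm u}\sum_{k=1}^{N_u-1}\frac{k\,a_w(k)}{N_u}.$$
The two dimensions are equal by Lemma 1. Hence $e^{-2\pi i\bar\eta_\rho}=\delta_u$, which has odd order by Proposition 4(a). ∎

## 4. Proof of Theorem A

If $n$ is even, the spectrum is symmetric. The index of $D_\rho^+$ is zero by flatness, so the kernel has even dimension and $\bar\eta_\rho\in\mathbb Z$. From now on let $n$ be odd.

**Reduction to finite image.** We may assume that $\rho$ is irreducible. Let $\Lambda_0$ be the full translation lattice of $\Gamma$. By Clifford theory, $\rho=\operatorname{Ind}_{\Gamma'}^\Gamma\tau$, where $\Lambda_0\subset\Gamma'$ acts in $\tau$ by a $\Gamma'$-invariant character $e^{2\pi i\langle v,\cdot\rangle}$.

Let $w$ be the average of $v$ under the linear parts of $\Gamma'$. Then $v-w\in\Lambda_0^*\otimes\mathbb Q$, and $\gamma\mapsto\langle w,b_\gamma\rangle$ is a homomorphism $\Gamma'\to\mathbb R$. Put
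$$\tau_s(\gamma)=e^{-2\pi is\langle w,b_\gamma\rangle}\tau(\gamma),\qquad 0\le s\le1.$$
The representation $\tau_1$ has finite image.

This path defines a connection over $(\Gamma'\backslash V)\times[0,1]$ whose curvature is a scalar multiple of $ds\wedge w^\flat$. The curvature has square zero and the metric is flat. As $n+1>2$, the Atiyah–Patodi–Singer integrand vanishes. The index theorem therefore gives $\bar\eta_\tau\equiv\bar\eta_{\tau_1}\pmod{\mathbb Z}$. We may thus replace $\rho$ by $\operatorname{Ind}\tau_1$, which has finite image.

**Parts 1–3** now follow from Proposition 2 and Corollary 5.

**Part 4.** The character of $S_u$ at $g\in F_u$ is
$$\tfrac12\Big(\prod_j2\cos\tfrac{\theta_j}2\ \pm\ \prod_j2i\sin\tfrac{\theta_j}2\Big).$$
The squares of the two products are $\det(1+g\mid W)$ and $(-1)^m\det(1-g\mid W)$, which are integers. So this character is fixed by every square in $\operatorname{Gal}(\mathbb Q^{\rm ab}/\mathbb Q)=\prod_p\mathbb Z_p^\times$.

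Put $L=\operatorname{lcm}(24,\ell)$. Let $\sigma$ be the element with components $1+L$ at $p=2,3$, and 1 at all other primes. Then $\sigma$ is a square and fixes $e^{2\pi i/\ell}$. It therefore fixes the character of $E_u=S_u\otimes\rho$, and hence fixes $d_u$.

This says that the 2- and 3-primary parts of $d_u$ are killed by $L$. By (3), $e^{-2\pi i\bar\eta_\rho}=\pm\prod_ud_u$. Thus $L\bar\eta_\rho$ is integral at 2 and 3. By part 1 it is an integer. ∎

## 5. Proof of Theorem C

Take the signature case with $\rho=1$. Then $E_u$ and $E_{-u}=\overline{E_u}$ are the eigenspaces of the Hodge star $*_W$ on $\bigwedge^mW_{\mathbb C}$, where $*_W^2=-1$. In particular, $d_{-u}=d_u$.

The character of $E_u$ is constant as the $F_u$-invariant inner product on $W$ varies, because these inner products form a convex set. So we may compute it with a rational inner product. Then $*_W$ is $\sqrt D$ times a rational operator, for some positive rational $D$.

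It follows that the representation $E_u^{K_u}$ is defined over $\mathbb Q(\sqrt{-D})$. Hence $d_u$ is a root of unity in an imaginary quadratic field, and
$$d_u^4=1\quad\text{or}\quad d_u^6=1. \tag{5}$$

**Lemma 6.** If $-u$ lies in the $F$-orbit of $u$, then $d_u\ne\pm i$.

*Proof.* The map $x\mapsto\langle u,x\rangle$ makes $T/K_u$ a bundle over $\mathbb R/\mathbb Z$. Its fibres $Y$ are closed connected oriented flat $2m$-manifolds. Constant forms identify
$$H^m(Y;\mathbb C)=E_u^{K_u}\oplus\overline{E_u^{K_u}}.$$
This space contains the lattice $\mathcal L=H^m(Y;\mathbb Z)/\text{torsion}$, of rank $2\nu$ say, with its unimodular skew intersection form. Translation in the direction $u$ shows that the lattice and the form do not depend on the fibre.

Let $r\in F$ send $u$ to $-u$. It acts on $\mathbb R/\mathbb Z$ by a reflection, so it preserves a fibre $Y$. There it induces a free, orientation-reversing involution. Since $m$ is odd, the form
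$$\beta_r(x,y)=\langle x\cup r^*y,[Y]\rangle$$
on $\mathcal L$ is symmetric and unimodular.

This form is also even, by a classical argument. Modulo 2, the class $x\cup r^*x$ is pulled back from $Y/r$, where it comes from Steenrod's equivariant square of $x$. A double covering induces zero on top-dimensional mod 2 cohomology.

Let $\phi$ be the 2-part of $\phi_u$, and put $\Pi(t)=\det(t-\phi^*\mid\mathcal L)$. The element $r\phi$ also sends $u$ to $-u$, and
$$\Pi(t)=\pm\det(t\beta_r-\beta_{r\phi}).$$
Both forms are even, so $t\beta_r-\beta_{r\phi}=Z+Z^{\mathsf T}$ for some matrix $Z$ over $\mathbb Z[t]$.

The polynomial $h(s)=\det(Z+sZ^{\mathsf T})$ satisfies $h(s)=s^{2\nu}h(1/s)$. Pairing its equal coefficients gives
$$h(1)\equiv(-1)^\nu h(-1)=(-1)^\nu\operatorname{Pf}(Z-Z^{\mathsf T})^2\pmod4 .$$
So, up to sign, $\Pi$ is a square modulo 4. Since $\phi$ has 2-power order, $\Pi\equiv(t-1)^{2\nu}\pmod2$. The Pfaffian is therefore congruent to $(t-1)^\nu$ modulo 2. As $\Pi$ is monic, we conclude that
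$$\Pi(t)\equiv(t-1)^{2\nu}\pmod4. \tag{6}$$

Now suppose $d_u=\pm i$. Then $E_u^{K_u}$ is defined over $\mathbb Q(i)$, and $\phi$ has determinant $\pm i$ on it. Over $\mathbb Q(i)$, the irreducible factors of the characteristic polynomial of $\phi$ on this space have the form $t\pm1$ or $t^{2^{j-1}}\pm i$, with $j\ge1$. Let $c_j$ count the factors of the second kind for a given $j$.

Then $\Pi$ is the product of $\prod_j(t^{2^j}+1)^{c_j}$ with factors $(t\pm1)^2$. Modulo 4 we have
$$(t+1)^2\equiv(t-1)^2,\qquad t^{2^j}+1\equiv(t-1)^{2^j}+2t^{2^{j-1}}.$$
So (6) gives
$$\sum_jc_j\,t^{2^{j-1}}(t-1)^{2\nu-2^j}\equiv0\pmod2 .$$
The polynomials in this sum vanish to distinct orders at $t=0$. Hence every $c_j$ is even. The determinant of $\phi$ is then $\pm i^{\sum c_j}=\pm1$, a contradiction. ∎

Consider the product $e^{-2\pi i\eta}=\prod d_u^2$ from (4). If $u$ and $-u$ lie in different orbits, together they contribute $d_u^4$, which is a cube root of unity by (5). If they lie in the same orbit, that orbit contributes $d_u^2$, which is a cube root of unity by (5) and Lemma 6.

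Thus $3\eta_{\rm sig}\in\mathbb Z$. Under $(*)$, Corollary 5 also gives $\eta_{\rm sig}\in\mathbb Z_{(3)}$, so $\eta_{\rm sig}\in\mathbb Z$. ∎

## 6. Proof of Theorem B

As in [GMP], we detect bordism classes by eta invariants. We use three standard results.

* **Atiyah's completion theorem** [At]. For a finite group $F$ with augmentation ideal $J\subset R(F)$, we have $\widetilde{KU}{}^0(BF)=\hat J$, the $J$-adic completion, and $KU^1(BF)=0$. By the universal coefficient and Bockstein sequences, $\widetilde{KU}_0(BF)=0$, and the torsion group $KU_1(BF)$ has character group $KU^{-1}(BF;\mathbb Q/\mathbb Z)\cong\hat J$.
* **The index theorem for flat bundles** [APS, II and III]. Let $n$ be odd and $c:M\to BF$ a map. The pairing of $\tau-\dim\tau\in J$ with $c_*[M]$ is $\pm(\bar\eta_\tau-\dim\tau\cdot\bar\eta)$ modulo $\mathbb Z$.
* **The Hattori–Stong theorem** [Ha, St]. The map $\pi_*MU\to KU_*MU$ is a split injection of torsion-free groups concentrated in even degrees. For odd $p$, the same holds $p$-locally for $MSpin$, which is a wedge of even suspensions of the retract $BP$ of $MU_{(p)}$.

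The reduced K-homology and reduced spin bordism of $BQ$ are torsion groups involving only primes dividing $|Q|$. Fix such a prime $p$.

**Part 1.** For even $n$, use $\widetilde{KU}_0(BQ)=0$ and $\hat A(M)=0$.

For odd $n$, choose $F=\Gamma/\Lambda$ so that both $f$ and $\varepsilon$ factor through $F$. Let $c:M\to BF$ be the classifying map. We have $\hat J=J+J^{n+1}\hat J$, and $J^{n+1}$ pulls back to zero in $KU^0(M)$. So every value of a character of $KU_1(BF)$ on $c_*[M]$ is attained by an element of $J$.

By Theorem A, these values have no $p$-primary part. Hence
$$c_*[M]=0\quad\text{in }KU_n(BF)_{(p)}. \tag{7}$$
Pushing forward to $BQ$, for each $p$, proves part 1.

**Part 2.** Since the Sylow $p$-subgroup of $Q$ is cyclic, the transfer shows that $\widetilde H_*(BQ;\mathbb Z_{(p)})$ is concentrated in odd degrees.

Put $X=MSpin_{(p)}$, and let $X'$ be the cofibre of $X\to KU\wedge X$. By Hattori–Stong, both $X$ and $X'$ have torsion-free homotopy groups concentrated in even degrees. The Atiyah–Hirzebruch spectral sequence gives
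$$\widetilde X_{\rm even}(BQ)=\widetilde X'_{\rm even}(BQ)=0.$$
This settles even $n$. For odd $n$, it shows that the Hurewicz map
$$\widetilde X_n(BQ)=X_n(BQ)\longrightarrow(KU\wedge X)_n(BQ)\cong KU_n(BSpin\times BQ)_{(p)}$$
is injective.

The image of $[M,f]$ is the push-forward of the K-homology class $[M]$ under $f$ and the classifying map of the stable normal spin bundle. Both maps factor through $c$. The image therefore vanishes by (7). ∎

## 7. Examples

### Proof of Theorem D, parts 1 and 2

Let $\omega=e^{2\pi i/3}$ and $\Sigma=\mathbb C/\mathbb Z[\omega]$. The point $\kappa=(1-\omega)^{-1}\in\Sigma$ has order 3 and is fixed by $\omega$. Given positive integers $\mu_1=1,\mu_2,\dots,\mu_r$, put
$$T=\mathbb R/\mathbb Z\times\Sigma^{\mu_1}\times\dots\times\Sigma^{\mu_r}.$$
Let $(s_1,\dots,s_r)\in F=(\mathbb Z/3)^r$ act on the circle by $t\mapsto t+s_1/3$. On each coordinate of the $j$-th block, let it act by
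$$z\mapsto\omega^{s_j}z+s_{j+1}\kappa,\qquad\text{where } s_{r+1}=0.$$

This action is free. Indeed, the first nonzero $s_j$ produces a nonzero translation of the preceding block, or of the circle if $j=1$. The linear action is faithful, so $T/F$ has holonomy $F$. Since $|F|$ is odd, the linear action lifts uniquely to the spin group, and this gives a spin structure.

Let $u$ be the primitive dual vector of the circle, and put $\tau_j(s)=\omega^{s_j}$. We may take $\mathcal U=\{\pm u\}$, and then $\chi_u=\tau_1$. For either operator, (1) gives
$$\xi_u=\pm\rho\prod_j(\tau_j-\bar\tau_j)^{\mu_j}.$$
In the Dirac case we use that the odd-order square root of $\tau_j$ is $\bar\tau_j$.

Take $\rho=\rho_2\cdots\rho_r$, with each $\rho_j$ a power of $\tau_j$. Formula (3) becomes
$$\eta=\tfrac13\langle\xi_u,\tau_1-\bar\tau_1\rangle=\pm\frac23\prod_{j=2}^r\big\langle(\tau_j-\bar\tau_j)^{\mu_j}\rho_j,\,1\big\rangle. \tag{8}$$

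For part 1, take $r=k$, $(\mu_j)=(1,2,\dots,2)$ and $\rho=1$, and call the quotient $M_k$. Its dimension is $4k-1$. Each factor in the product (8) is $-2$, so $\eta=\pm2^k/3$.

For part 2, take $r=m\ge2$ and all $\mu_j=1$. Then (8) gives $\eta(D)=0$, while $\eta(D_\rho)=\pm2/3$ for $\rho=\tau_2\cdots\tau_m$. Hence $\bar\eta_\rho-\bar\eta\notin\mathbb Z$. By the Atiyah–Patodi–Singer theorem, this difference modulo $\mathbb Z$ is a spin bordism invariant over $BF$. It vanishes on constant maps, so the reduced class is nonzero. ∎

### Proof of Theorem D, part 3

On $T=\mathbb R/\mathbb Z\times(\mathbb C/\mathbb Z[i])^3$, define isometries sending $(t,z_1,z_2,z_3)$ to
$$\begin{aligned}
a&:\ \big(t,\ z_1+\tfrac{1+i}2,\ -z_2,\ -z_3\big),&\qquad
b&:\ \big(t,\ -z_1,\ z_2+\tfrac12,\ -z_3+\tfrac12\big),\\
\phi&:\ \big(t+\tfrac18,\ iz_1,\ z_2,\ z_3\big),&
r&:\ \big(-t,\ \bar z_1,\ \bar z_2+\tfrac12,\ \bar z_3+\tfrac i2\big).
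\end{aligned}$$
The maps $a$ and $b$ are central involutions. We also have $\phi^8=r^2=1$ and $r\phi r=\phi^{-1}$. So we obtain an orientation-preserving action of $F=K\times D_{16}$, where $K=\langle a,b\rangle$ and $D_{16}$ is dihedral of order 16.

The action is free, by the following checks.

* An element of $K\phi^j$ with $j\not\equiv0\pmod 8$ translates $t$.
* The elements $a,b,ab$ translate $z_1,z_2,z_3$ respectively.
* For every $j$, the elements $\phi^jr,\ a\phi^jr,\ b\phi^jr,\ ab\phi^jr$ add $\frac12$ to $\operatorname{Re}z_2,\ \operatorname{Im}z_3,\ \operatorname{Im}z_3,\ \operatorname{Re}z_3$ respectively.

Let $e_0,\dots,e_6$ be the real coordinate basis, and put $J_j=e_{2j-1}e_{2j}$ in the Clifford algebra. Define
$$\varepsilon(a)=-J_2J_3,\qquad\varepsilon(b)=-J_1J_3,\qquad\varepsilon(\phi)=\frac{1+J_1}{\sqrt2},\qquad\varepsilon(r)=e_0e_2e_4e_6 .$$
These elements lift the linear parts. The $J_j$ commute and square to $-1$, while $\varepsilon(r)$ squares to 1 and anticommutes with each $J_j$. So the relations of $F$ hold, and $\varepsilon$ is a spin structure on $T/F$. Since $\varepsilon(\phi^4)=-1$, there are no harmonic spinors.

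The line $\mathbb Re_0$ is $F$-invariant. So we may take $\mathcal U$ to consist of $\pm e_0$ and vectors orthogonal to $e_0$. If $u\perp e_0$, then the translation $\phi^4$ lies in $K_u$. In that case $S^{K_u}=0$, and $u$ contributes nothing to (3).

The remaining vectors $\pm e_0$ form a single orbit. For $u=e_0$ we have $K_u=K$, $N_u=8$ and $\phi_u=\phi$. The joint eigenspaces of the $J_j$ on $S$ are eight lines. The space $S^K$ is the sum of the two lines on which $J_1=J_2=J_3=\pm i$.

Since $e_0$ acts as $\pm J_1J_2J_3$, exactly one of these two lines lies in $S_u$. On it, $\phi$ acts by $e^{\pm2\pi i/8}$. Formula (3) gives $\eta=\pm(1-\frac28)=\pm\frac34$. Hence $\bar\eta=\pm\frac38$. ∎

### Proof of Corollary E

By Bieberbach's theorem, a flat manifold homeomorphic to $M_k$ is isometric to $T/F$ for some $F$-invariant inner product on $V$. View the dual vectors as linear forms on $V$. Then the data in (3) are constant on the convex set of such inner products. So the manifold still has $\eta_{\rm sig}=\pm2^k/3\notin\mathbb Z$.

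By [LR, Theorem 1.3 and the paragraph "Higher dimensional manifolds"], the cusp section of an orientable, complete, finite-volume, one-cusped hyperbolic $4k$-manifold has integral $\eta_{\rm sig}$. ∎

### Two questions left open

I do not know whether $24\bar\eta_\rho\in\mathbb Z$ for every $\rho$ when $G_2$ or $G_3$ is nonabelian. Nor do I know whether $M\to BG$ vanishes in reduced spin bordism for every holonomy group of order prime to 6. For those groups, Theorem B proves the vanishing in K-homology.
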